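\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exa}{Example}
\newtheorem{rem}{Remark}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bv{{\bf v}}
\def\bk{{\bf k}}
\def\bq{{\bf q}}
\def\bc{{\bf c}}
\def\bW{{\bf W}}
\def\cH{{\mathcal H}}
\def\cD{{\mathcal D}}
\def\cR{{\mathcal R}}
\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\cO{{\mathcal O}}
\def\e{\varepsilon}
\def\ka{\kappa}
\def\ups{\upsilon}
\def\La{\Lambda}
\def\spec{\operatorname{spec}}
\def\dist{\operatorname{dist}}
\def\diag{\operatorname{diag}}
\newcommand{\inn}[2]{\langle #1,\,#2\rangle}

\begin{document}
\title{Three-fold Weyl points at every positive coupling\\ and at arbitrarily high energy}
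\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At a three-fold Weyl point, two spectral bands meet conically and a third band passes between them. For the Schr\"odinger operator $-\Delta+\e V(\bx)$ with body-centered cubic symmetry, one such point is known to exist if a certain Fourier coefficient of $V$ is nonzero and $\e$ avoids an unspecified discrete set. In this paper we give a non-perturbative treatment. We prove that the Fermi velocity at this point is nonzero for every bounded potential with the required symmetry. Under an explicit reflection inequality on $V$, we prove that the lowest three bands form a three-fold Weyl point for every $\e>0$, with no exceptional values. The inequality holds for the basic trigonometric potential and for all nonconstant decreasing functions of the distance to the lattice. An example shows that it cannot be replaced by the sign of the Fourier coefficient. Finally, we show that a generic potential has infinitely many three-fold Weyl points. They involve asymptotically three quarters of all bands, which is the largest proportion possible at the quasi-momentum considered.
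\end{abstract}

\section{Introduction and Notations}

\subsection{Introduction}

Conical intersections of spectral bands govern much of the unusual wave propagation seen in periodic media. Fefferman and Weinstein \cite{FW} proved that 2-dimensional honeycomb Schr\"odinger operators have Dirac points, by a method that has become standard. One first treats shallow potentials by perturbation theory, and then continues analytically in the coupling constant. The second step loses a discrete set of couplings, at which the multiplicity might increase or the slope of the cone might vanish. Berkolaiko and Comech \cite{BC} gave an approach through group representations. Fefferman, Lee-Thorp and Weinstein \cite{FLW} treated the strong binding regime.

This work concerns the 3-dimensional operator
\[
H=-\Delta+V(\bx),\qquad \bx\in\R^3,
\]
where $V$ is \emph{admissible}, that is, invariant under all symmetries of the body-centered cubic lattice. Guo, Zhang and Zhu \cite{GZZ} showed that $H$ has a three-fold Weyl point at a high symmetry point $\bW$ under two assumptions. Assumption \textbf{H1} prescribes a triple eigenvalue of a certain symmetry type, and \textbf{H2} requires a nonzero Fermi velocity. They verified both for $-\Delta+\e V$ when $V$ is smooth, its first Fourier coefficient is nonzero, and $\e\neq0$ is small. Drouot and Lyman \cite[Theorem 2]{DL} proved the extension proposed in \cite[Section 5.2]{GZZ}: for smooth $V$ outside finitely many hyperplanes and $\e$ outside a discrete set, there is at least one three-fold Weyl point. More recently, Lyman and Weinstein \cite{LW} produced two-fold Weyl points from these operators by adding a magnetic field. Morozov and Shelukhin \cite{MS} proved that, for a generic potential invariant under a finite group on a closed manifold, all eigenspaces are irreducible.

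Two questions remain after these works. First, the discrete set is not located, so one cannot tell whether a \emph{given} operator that is not shallow has a three-fold Weyl point. This applies even to the operator simulated in \cite[Section 7]{GZZ}. Second, the existence theorems concern a single point among the lowest four bands. Irreducibility controls the multiplicities higher in the spectrum, but it does not control the slopes. We address both questions, with the following results.

\begin{itemize}
\item For \emph{every} bounded admissible potential, the Fermi velocity of the lowest symmetry-enforced triplet at $\bW$ is positive (Theorem \ref{thm:all}). Thus \textbf{H2} is automatic there, and \textbf{H1} reduces to the absence of one eigenvalue coincidence.
\item If $V$ satisfies the reflection inequality \eqref{eq:rep}, the lowest three bands of $-\Delta+\e V$ form a three-fold Weyl point for \emph{every} $\e>0$ (Theorem \ref{thm:main}). This covers the example of \cite{GZZ}, all potentials with a dominant positive first Fourier coefficient, and spherical barriers of any height.
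\item For potentials with nondegenerate global minima exactly at the lattice sites, only finitely many $\e>0$ are exceptional. Exceptional values can occur even when the first Fourier coefficient is positive (Theorem \ref{thm:exc}).
\item For generic $V$, \emph{all} symmetry-enforced triplets at $\bW$ are three-fold Weyl points. They involve asymptotically three quarters of the bands, which is optimal (Theorem \ref{thm:gen}).
\end{itemize}

Our starting point is that the eigenvalue problem at $\bW$ is equivalent to two real scalar problems on a cube with mixed Dirichlet--Neumann conditions. Their ground states are positive. The Fermi velocity becomes the flux of a Wronskian through a face of the cube, and this flux has a sign. The two ground state energies are then compared by a rearrangement with respect to two mirrors.

These tools have well-known antecedents. Reduction by parity and the use of Wronskians are classical for Hill's equation \cite{Ea}, and restriction to symmetry sectors is central in \cite{BC}. Mixed eigenvalues of planar domains were compared by reflection in \cite{JLNP} and by polarization in \cite{Siu}. Our rearrangement is modelled on the first Griffiths inequality for ferromagnets \cite{Gr}. The analytic continuation used in Theorems \ref{thm:exc} and \ref{thm:gen} is that of \cite{FW,DL}. The multiplicity statement in Theorem \ref{thm:gen} is an instance of the generic irreducibility of \cite{MS}, and the new part is that all the velocities are nonzero. Our proof gives both directly.

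The paper is organized as follows. Section 2 decomposes pseudo-periodic functions by parity. Section 3 introduces the potentials and the mixed problems. In Section 4 we compute the bifurcation matrix and prove that the velocity is positive. Section 5 treats \textbf{H1} at arbitrary coupling, and Section 6 treats the higher bands. Appendix A contains a construction needed in Section 6.

\subsection{Notations and conventions}

\begin{itemize}
\item $Q=(0,\pi)^3$, $\bc=(\pi,\pi,\pi)$, and ${\bf e}_1,{\bf e}_2,{\bf e}_3$ is the standard basis of $\R^3$.
\item Inner products are conjugate-linear in the first argument.
\item Eigenvalues are listed in increasing order and repeated according to multiplicity.
\item A subset of $\R$ is called discrete if it has no finite accumulation point.
\item $\Pi f(\bx):=f(x_2,x_1,x_3)$.
\item $\rho(\bx):=(x_1,x_2,\pi-x_3)$ and $\sigma(\bx):=(\pi-x_2,\pi-x_1,x_3)$. These are commuting reflections of $Q$, with fundamental domain the prism
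\[
P:=\{\bx\in Q:\ x_1+x_2<\pi,\ x_3<\pi/2\}.
\]
\end{itemize}

\section{Preliminaries}

\subsection{The lattice $\La$ and the point $\bW$}

We use the lattice of \cite{GZZ}, scaled so that the parameter $q$ there equals $1$:
\[
\La=2\pi\Z^3\cup(\bc+2\pi\Z^3),\qquad \La^*=\{\bq\in\Z^3:\ q_1+q_2+q_3\text{ is even}\}.
\]
Let $L^2_{\bk}$ be the space of $F\in L^2_{\rm loc}(\R^3)$ with $F(\bx+\bv)=e^{i\bk\cdot\bv}F(\bx)$ for all $\bv\in\La$. The quasi-momentum of interest is
\[
\bW=\left(-\tfrac12,-\tfrac12,\tfrac12\right).
\]
The operator $\cR F(\bx):=F(x_2,-x_1,-x_3)$ preserves $L^2_\bW$. Its eigenspaces there are denoted by $L^2_{\bW,z}$, $z\in\{1,i,-1,-i\}$.

\subsection{Decomposition of pseudo-periodic functions by parity}

Let $\cH$ be the space of $f\in L^2_{\rm loc}(\R^3)$ with $f(\bx+2\pi{\bf e}_j)=-f(\bx)$ for $j=1,2,3$, with the inner product
\[
\inn fg=\frac18\int_{(-\pi,\pi)^3}\overline fg\,d\bx .
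\]
The translation $\tau f(\bx):=f(\bx+\bc)$ is unitary on $\cH$ and $\tau^2=-1$, so $\tau^*=-\tau$. Since $e^{i\bW\cdot\bc}=-i$,
\[
L^2_\bW=\{F\in\cH:\ \tau F=-iF\}.
\]

For $S\subset\{1,2,3\}$, let $\cH_S$ consist of the functions in $\cH$ that are odd in $x_j$ for $j\in S$ and even in $x_j$ for $j\notin S$. We write $\cH_j$ for $\cH_{\{j\}}$. Then $\cH=\bigoplus_S\cH_S$, and restriction to $Q$ is unitary from each $\cH_S$ onto $L^2(Q)$. An antiperiodic function of one variable satisfies
\begin{equation}\label{eq:par}
f(\pi+t)=-f(\pi-t)\ \text{ if $f$ is even},\qquad f(\pi+t)=f(\pi-t)\ \text{ if $f$ is odd}.
\end{equation}
Hence $\tau$ reverses all three parities, while $\partial_j$ reverses only the $j$-th.

\begin{lem}\label{lem:J}
The map $Jf:=(f+i\tau f)/\sqrt2$ is unitary from $\cH':=\cH_\emptyset\oplus\cH_1\oplus\cH_2\oplus\cH_3$ onto $L^2_\bW$, and it commutes with $\cR$. For $f,g\in\cH'\cap H^1_{\rm loc}$,
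\begin{equation}\label{eq:JdJ}
\inn{Jf}{-2i\partial_mJg}=-2i\inn f{\partial_mg}+2\inn f{\partial_m\tau g}.
\end{equation}
\end{lem}

\begin{proof}
We have $\cH=\cH'\oplus\tau\cH'$, so $J$ is isometric. Also $\tau J=-iJ$. If $F=f+\tau g$ with $f,g\in\cH'$ and $\tau F=-iF$, then $g=if$, so $J$ is onto. The operator $\cR$ preserves $\cH'$. It commutes with $\tau$ because $(\pi,-\pi,-\pi)=\bc-2\pi{\bf e}_2-2\pi{\bf e}_3$. Formula \eqref{eq:JdJ} follows by expanding and using $\tau^*=-\tau$.
\end{proof}

\section{Eigenvalues of periodic Schr\"odinger operators}

\subsection{Admissible and repulsive potentials}

\begin{defn}
A real function $V\in L^\infty(\R^3)$ is \emph{admissible} if it is $\La$-periodic and invariant under all permutations and sign changes of the coordinates. An admissible $V$ is \emph{repulsive} if
\begin{equation}\label{eq:rep}
V(x_1,x_2,x_3)\ \ge\ V(x_1,x_2,\pi-x_3)\quad\text{for almost every }\bx\in P,
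\end{equation}
with strict inequality on a set of positive measure.
\end{defn}

The three symmetries imposed in \cite{GZZ} generate all signed permutations, so our notion of admissibility is theirs without smoothness. We write $V=\sum_{\bq\in\La^*}\hat V_\bq e^{i\bq\cdot\bx}$. The coefficient called $V_{1,0,0}$ in \cite{GZZ} is, up to a positive factor, $\hat V_{110}:=\hat V_{(1,1,0)}$. Sums and positive multiples of repulsive potentials are repulsive.

\begin{exa}\label{ex:cos}
The potential in \cite[Example 1]{GZZ} is a multiple of
\[
V_0(\bx)=\sum_{j<l}\big(\cos(x_j+x_l)+\cos(x_j-x_l)\big)=2\sum_{j<l}\cos x_j\cos x_l ,
\]
and the simulations there use a positive multiple. It is repulsive, since on $P$
\[
V_0-V_0\circ\rho=4\cos x_3\,(\cos x_1+\cos x_2)>0 .
\]
\end{exa}

\begin{exa}\label{ex:four}
An admissible $V$ is repulsive whenever
\begin{equation}\label{eq:dom}
8\hat V_{110}>\sum_{\bq\in\La^*,\ q_3\text{ odd},\ |\bq|^2>2}|q_3|\,|q_1^2-q_2^2|\,|\hat V_\bq| .
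\end{equation}
To see this, put $y_\pm=(x_1\pm x_2)/2$ and $q_\pm=q_1\pm q_2$. The symmetries of $V$ give
\[
V-V\circ\rho=\sum_{q_3\text{ odd}}\hat V_\bq\cos(q_3x_3)\big[\cos(q_+y_+)\cos(q_-y_-)+\cos(q_-y_+)\cos(q_+y_-)\big].
\]
Let $h=2\cos x_3\cos y_+\cos y_-$, which is positive on $P$. The eight terms with $|\bq|^2=2$ add up to $8\hat V_{110}h$. In every term $q_\pm$ are odd, and $|\cos kt|\le|k||\cos t|$ for odd $k$. So each remaining term has modulus at most $|q_3q_+q_-||\hat V_\bq|h$.
\end{exa}

\begin{exa}\label{ex:dist}
Let $V(\bx)=f(\dist(\bx,\La))$, where $f$ is bounded, nonincreasing, and not constant on $(0,r_0)$. Here $r_0=\sqrt5\pi/2$ is the covering radius of $\La$. Then $V$ is repulsive. Indeed, for $\bx\in P$,
\[
\dist(\bx,\La)\le|\bx|<\min\{|\rho\bx|,|\bc-\rho\bx|\}=\dist(\rho\bx,\La),
\]
which gives \eqref{eq:rep}. For strictness, choose $r\in(0,r_0)$ such that $f(s)>f(t)$ whenever $s<r<t$. The point $\by=(r/r_0)(0,\pi,\pi/2)\in\overline P$ satisfies $|\by|=r<\dist(\rho\by,\La)$. Hence \eqref{eq:rep} is strict on the nonempty open set of $\bx\in P$ near $\by$ with $|\bx|<r$.
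\end{exa}

\subsection{Mixed boundary value problems on the cube}

For real $U\in L^\infty(Q)$, let $H_S(U)$ be the operator in $L^2(Q)$ with the quadratic form
\[
\mathfrak q_U(u)=\int_Q\big(|\nabla u|^2+U|u|^2\big)\,d\bx
\]
on the domain
\[
\cD_S=\{u\in H^1(Q):\ u=0\text{ on }\{x_j=0\}\text{ for }j\in S,\ \ u=0\text{ on }\{x_j=\pi\}\text{ for }j\notin S\}.
\]
Extend $U$ to be even and $2\pi$-periodic in each variable. By \eqref{eq:par}, $H_S(U)$ is the part of $-\Delta+U$ in $\cH_S$. We regard its eigenfunctions as elements of $\cH_S$. They solve the eigenvalue equation on all of $\R^3$, so they belong to $H^2_{\rm loc}\cap C^1$.

We use the strong maximum principle in the following form \cite[Theorem 8.19]{GT}. \emph{Let $w\ge0$ be a continuous $H^1_{\rm loc}$ function on a connected open set, with $(-\Delta+U)w\ge0$ weakly for some bounded $U$. Then $w>0$ everywhere or $w\equiv0$.} No sign condition on $U$ is needed, since $U$ may be replaced by $\|U\|_\infty$.

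\begin{lem}\label{lem:pos}
The lowest eigenvalue of $H_S(U)$ is simple, with an eigenfunction that is positive in $Q$. For $S=\emptyset$ this eigenfunction is positive in $(-\pi,\pi)^3$. For $S=\{3\}$ it is positive in $(-\pi,\pi)^2\times(0,2\pi)$.
\end{lem}

\begin{proof}
If $u$ is a real ground state, then so is $|u|\in\cD_S$. By \eqref{eq:par}, the extension of $|u|$ to $\cH_S$ is nonnegative on the box obtained by reflecting $Q$ across its three Neumann faces. It is positive there by the maximum principle. Thus no real ground state has a zero in $Q$, and two of them cannot be orthogonal.
\end{proof}

For admissible $V$ we put
\[
A=A(V):=H_\emptyset(V),\qquad B=B(V):=H_{\{3\}}(V).
\]
Their eigenvalues are denoted by $\alpha_1<\alpha_2\le\cdots$ and $\beta_1<\beta_2\le\cdots$. For $V=0$, both spectra consist of the numbers $p^2+q^2+r^2$ with $p,q,r\in\{\frac12,\frac32,\dots\}$.

\subsection{Floquet--Bloch theory and analytic perturbations}

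The bands $\mu_1(\bk)\le\mu_2(\bk)\le\cdots$ are the eigenvalues of $H$ in $L^2_\bk$. We recall two standard facts.

\begin{prop}\label{prop:pert}
$(1)$ Let $\mu$ be an $L^2_\bW$-eigenvalue of multiplicity $n$, and let $M(\ka)$ be the compression of $-2i\ka\cdot\nabla$ to its eigenspace. Up to $\cO(|\ka|^2)$, the values at $\bW+\ka$ of the $n$ bands through $(\bW,\mu)$ are the eigenvalues of $\mu+M(\ka)$.

$(2)$ Let $V,U$ be admissible. The eigenvalues of $A(V+sU)$, together with an orthonormal basis of eigenfunctions, can be arranged in branches that are real-analytic in $s\in\R$. Each eigenvalue branch satisfies $|\lambda'(s)|\le\|U\|_\infty$. The same holds for $B(V+sU)$.
\end{prop}

Part (1) is first-order perturbation theory for $H-2i\ka\cdot\nabla+|\ka|^2$ in $L^2_\bW$; see \cite[Chapters II and VII]{Ka} and \cite[Theorem 1]{DL}. Part (2) is Rellich's theorem \cite[Theorem VII.3.9]{Ka}. By the eigenvalue equation, the eigenfunction branches are also analytic with values in $H^2(Q)$.

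\section{Weyl points and conical intersections}

\begin{defn}\label{def:weyl}
The pair $(\bW,\mu)$ is a \emph{three-fold Weyl point} if $\mu$ is an $L^2_\bW$-eigenvalue of multiplicity exactly three and the following holds for some real $\ups\ne0$. The three bands through $(\bW,\mu)$ take the values $\mu+\xi+\cO(|\ka|^2)$ at $\bW+\ka$, where $\xi$ runs over the roots of
\begin{equation}\label{eq:cubic}
\xi^3-\ups^2|\ka|^2\xi-2\ups^3\ka_1\ka_2\ka_3=0 .
\end{equation}
The number $|\ups|$ is the \emph{Fermi velocity}.
\end{defn}

This is the band structure described in \cite{GZZ,DL}. Changing the sign of $\ups$ amounts to replacing $\ka$ by $-\ka$. The two assumptions of \cite{GZZ} on an eigenvalue $\mu$ read as follows.

\medskip
\noindent\textbf{H1.} The eigenspace has dimension three, is orthogonal to $L^2_{\bW,1}$, and meets $L^2_{\bW,i}$ in a line.

\noindent\textbf{H2.} The Fermi velocity is nonzero.

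\subsection{Spectrum structure at $\bW$}

\begin{prop}\label{prop:red}
Let $V$ be admissible.

$(1)$ In $L^2_\bW$, the operator $H$ is unitarily equivalent to $A\oplus B\oplus B\oplus B$. Its part in each of $L^2_{\bW,\pm i}$ is unitarily equivalent to $B$.

$(2)$ The multiplicity of $\beta_1$ in the spectrum of $A$ equals its multiplicity in the spectrum of $H$ in $L^2_{\bW,1}$.
\end{prop}

\begin{proof}
(1) The operator $H$ commutes with $J$ and preserves each $\cH_S$. Its parts in $\cH_1,\cH_2,\cH_3$ are equivalent by permuting coordinates, so the first claim follows from Lemma \ref{lem:J}. We have $\cR=\Pi$ on $\cH_\emptyset$ and $\cR=-\Pi$ on $\cH_3$. On $\cH_1\oplus\cH_2$, $\cR$ interchanges the summands and $\cR^2=-1$. Hence $f\mapsto J(f\mp i\cR f)/\sqrt2$ is unitary from $\cH_1$ onto $L^2_{\bW,\pm i}$.

(2) By the above, $L^2_{\bW,1}$ corresponds to the $\Pi$-even part of $\cH_\emptyset$ plus the $\Pi$-odd part of $\cH_3$. The ground state of $B$ is $\Pi$-even by Lemma \ref{lem:pos}. So it suffices to show that a real $\Pi$-odd eigenfunction $w$ of $A$ has eigenvalue $\alpha>\beta_1$.

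Such a $w$ vanishes on $\{x_1=x_2\}$. The function on $Q$ equal to $w$ for $x_1>x_2$ and to $0$ elsewhere therefore lies in $\cD_{\{1\}}$, and its Rayleigh quotient is $\alpha$. It vanishes on an open set, so it is not a ground state of $H_{\{1\}}(V)$. Thus $\alpha>\beta_1$.
\end{proof}

\subsection{The bifurcation matrix}

For $u\in\cH_3\cap H^1_{\rm loc}$ define
\begin{equation}\label{eq:ups}
u^\sharp(\bx):=u(\pi-x_3,\pi-x_1,\pi-x_2)\in\cH_{\{1,3\}},\qquad \ups(u):=2\inn u{\partial_1u^\sharp}.
\end{equation}

\begin{prop}\label{prop:M}
Let $u$ be a real normalized eigenfunction of $B$, and put
\[
u_1(\bx)=u(x_2,x_3,x_1),\qquad u_2(\bx)=u(x_3,x_1,x_2),\qquad u_3=u .
\]
The functions $Ju_1,Ju_2,Ju_3$ are orthonormal eigenfunctions of $H$, and
\begin{equation}\label{eq:M}
\big(\inn{Ju_j}{-2i\ka\cdot\nabla Ju_l}\big)_{j,l}=\ups(u)\begin{pmatrix}0&\ka_3&\ka_2\\ \ka_3&0&\ka_1\\ \ka_2&\ka_1&0\end{pmatrix}.
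\end{equation}
The characteristic equation of this matrix is \eqref{eq:cubic} with $\ups=\ups(u)$.
\end{prop}

\begin{proof}
Since $u_j\in\cH_j$, the first term of \eqref{eq:JdJ} vanishes by parity. The second term, $t_{jml}:=2\inn{u_j}{\partial_m\tau u_l}$, vanishes unless $\{j,m,l\}=\{1,2,3\}$. Cyclic permutation of the coordinates commutes with $\tau$, so $t_{jml}$ is unchanged when all indices are shifted by $1$ modulo $3$. The operator $\partial_m\tau$ is real and symmetric, so $t_{jml}=t_{lmj}$. Thus all six coefficients equal $t_{312}$. Finally $\tau u_2=u^\sharp$ by \eqref{eq:par}, so $t_{312}=\ups(u)$.
\end{proof}

We call an eigenvalue of $B$ \emph{regular} if it is simple, it does not belong to $\spec A$, and its eigenfunction satisfies $\ups(u)\ne0$.

\begin{cor}\label{cor:reg}
$(1)$ The pair $(\bW,\mu)$ is a three-fold Weyl point if and only if $\mu$ is a regular eigenvalue of $B$.

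$(2)$ If an analytic eigenvalue branch of $B(V+sU)$ is regular for one $s$, then it is regular for all $s$ outside a discrete set.
\end{cor}

\begin{proof}
(1) An eigenvalue of multiplicity three is either a simple eigenvalue of $B$ outside $\spec A$, or a triple eigenvalue of $A$ outside $\spec B$. In the second case $M(\ka)=0$, because both terms of \eqref{eq:JdJ} vanish for $f,g\in\cH_\emptyset$. In the first case apply Propositions \ref{prop:pert}(1) and \ref{prop:M}.

(2) By the bound on $\lambda'(s)$, only finitely many other branches of $A$ or $B$ can meet the given one over a compact interval. Their differences with the given branch, and the function $\ups(u(s))$, are real-analytic on $\R$ and not identically zero.
\end{proof}

\subsection{Conical structure for every admissible potential}

\begin{thm}\label{thm:all}
Let $V$ be any admissible potential. Let $\mu_*=\beta_1$, which is the lowest $L^2_{\bW,i}$-eigenvalue of $H$, and let $m\ge0$ be its multiplicity in $L^2_{\bW,1}$. Let $u$ be the positive normalized ground state of $B$. Then
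\begin{equation}\label{eq:flux}
\ups_*:=\ups(u)=\pi\int_0^\pi\!\!\int_0^\pi (u\,\partial_1u^\sharp)(0,x_2,x_3)\,dx_2\,dx_3>0 .
\end{equation}
Exactly $m+3$ bands $\mu_b,\dots,\mu_{b+m+2}$ pass through $(\bW,\mu_*)$, and for small $\ka$
\begin{equation}\label{eq:cone}
\begin{split}
\mu_{b+m+2}(\bW+\ka)&\ge\mu_*+\frac{\ups_*}{\sqrt3}|\ka|-C|\ka|^2,\\
\mu_b(\bW+\ka)&\le\mu_*-\frac{\ups_*}{\sqrt3}|\ka|+C|\ka|^2 .
\end{split}
\end{equation}
The pair $(\bW,\mu_*)$ is a three-fold Weyl point if and only if $m=0$, that is, $\beta_1\notin\spec A$. In that case {\rm\textbf{H1}} and {\rm\textbf{H2}} hold, and the Fermi velocity is $\ups_*$.
\end{thm}

\begin{proof}
We proceed in three steps.

1. The velocity as a flux. Both $u$ and $u^\sharp$ solve $(H-\mu_*)f=0$ on $\R^3$. Hence the continuous vector field $Y=u\nabla u^\sharp-u^\sharp\nabla u$ is divergence free. It is $2\pi$-periodic in each variable, and $Y_1$ is even in each variable. Therefore
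\[
F(t):=\int_{(0,\pi)^2}Y_1(t,x_2,x_3)\,dx_2\,dx_3=\frac14\int_{(-\pi,\pi)^2}Y_1(t,x_2,x_3)\,dx_2\,dx_3
\]
does not depend on $t$. Integrating by parts,
\[
\ups(u)=\inn u{\partial_1u^\sharp}-\inn{\partial_1u}{u^\sharp}=\int_QY_1\,d\bx=\pi F(0).
\]
Since $u^\sharp=0$ on $\{x_1=0\}$, this is the identity in \eqref{eq:flux}.

2. Positivity. Let $\Gamma=\{0\}\times(0,\pi)^2$. By Lemma \ref{lem:pos}, $u>0$ on $\Gamma$ and $u^\sharp>0$ in $Q$. Thus $\partial_1u^\sharp\ge0$ on $\Gamma$, and $\ups(u)\ge0$. Suppose $\ups(u)=0$. Then both $u^\sharp$ and $\partial_1u^\sharp$ vanish on $\Gamma$. Extending $u^\sharp|_Q$ by zero to $(-\pi,\pi)\times(0,\pi)^2$ gives a nonnegative weak solution that is neither everywhere positive nor identically zero. This contradicts the maximum principle.

3. The bands. The multiplicity is $m+3$ by Proposition \ref{prop:red}. The roots of \eqref{eq:cubic} are real and sum to zero. The derivative $3\xi^2-\ups_*^2|\ka|^2$ is nonnegative at the largest and at the smallest root. So the largest root is at least $\ups_*|\ka|/\sqrt3$, and the smallest is at most $-\ups_*|\ka|/\sqrt3$. The matrix \eqref{eq:M} is a compression of $M(\ka)$, so the extreme eigenvalues of $M(\ka)$ satisfy the same bounds. Now Proposition \ref{prop:pert}(1) gives \eqref{eq:cone}. The last assertions follow from Corollary \ref{cor:reg}(1) and Proposition \ref{prop:red}.
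\end{proof}

\section{Justification of H1 beyond shallow potentials}

By Theorem \ref{thm:all}, the pair $(\bW,\beta_1(\e V))$ is a three-fold Weyl point of $H^\e=-\Delta+\e V$ exactly when $\e$ lies outside the \emph{exceptional set}
\[
\cC(V):=\{\e\in\R:\ \beta_1(\e V)\in\spec A(\e V)\}.
\]
This set always contains $0$.

\subsection{Weyl points at every positive coupling}

\begin{thm}\label{thm:main}
Let $V$ be a repulsive admissible potential. Then, for every $\e>0$, the bands of $H^\e$ satisfy
\[
\mu_1(\bW)=\mu_2(\bW)=\mu_3(\bW)<\mu_4(\bW).
\]
Assumptions {\rm\textbf{H1}} and {\rm\textbf{H2}} hold for this eigenvalue, and the lowest three bands form a three-fold Weyl point. In particular, this is true for the potentials of Examples \ref{ex:cos}, \ref{ex:four} and \ref{ex:dist}.
\end{thm}

The proof rests on the following comparison. Write $E(U)$ for the lowest eigenvalue of $H_\emptyset(U)$.

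\begin{lem}\label{lem:comp}
Let $U\in L^\infty(Q)$ be real, with $U\circ\sigma=U\circ\rho$. Suppose that $U\ge U\circ\rho$ on $P$, strictly on a set of positive measure. Then $E(U\circ\rho)<E(U)$.
\end{lem}

\begin{proof}
1. Decomposition by the two mirrors. For real $f\in H^1(Q)$ and $s,t\in\{0,1\}$ let
\[
f_{st}=\tfrac14\big(f+(-1)^sf\circ\sigma+(-1)^tf\circ\rho+(-1)^{s+t}f\circ\sigma\rho\big).
\]
Then $f=\sum f_{st}$, and $f_{st}$ has parity $(-1)^s$ under $\sigma$ and $(-1)^t$ under $\rho$. Put $U_\pm=(U\pm U\circ\rho)/2$. The function $U_+$ is even under both reflections, $U_-$ is odd under both, and $U_-\ge0$ on $P$. Consequently $\|f\|^2=4\sum\int_Pf_{st}^2$, and
\begin{equation}\label{eq:form}
\mathfrak q_{U_+\pm U_-}(f)=4\sum_{s,t}\int_P\big(|\nabla f_{st}|^2+U_+f_{st}^2\big)\pm8\int_PU_-\,(f_{00}f_{11}+f_{10}f_{01}).
\end{equation}
The upper sign corresponds to $U$ and the lower sign to $U\circ\rho$.

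2. The boundary conditions. Let $\Gamma'$ be the part of $\partial P$ in $\{x_1=0\}\cup\{x_2=0\}$, and let $\Gamma''$ be the part in $\{x_3=0\}$. The faces $\{x_1=\pi\}$ and $\{x_2=\pi\}$ of $Q$ together form $\sigma\Gamma'\cup\sigma\rho\Gamma'$. The face $\{x_3=\pi\}$ is $\rho\Gamma''\cup\sigma\rho\Gamma''$. Thus $f\in\cD_\emptyset$ means that $f\circ\sigma=f\circ\sigma\rho=0$ on $\Gamma'$ and $f\circ\rho=f\circ\sigma\rho=0$ on $\Gamma''$. Equivalently,
\begin{equation}\label{eq:bc}
f_{00}=f_{10},\quad f_{01}=f_{11}\ \text{ on }\Gamma',\qquad\quad f_{00}=f_{01},\quad f_{10}=f_{11}\ \text{ on }\Gamma''.
\end{equation}

3. Rearrangement. Let $f$ be the positive normalized ground state of $H_\emptyset(U)$. Define $w_{st}=|f_{st}|$ on $P$, extend it to $Q$ with the parities of $f_{st}$, and put $w=\sum w_{st}$. A component that is odd under a reflection vanishes on the corresponding mirror, so $w\in H^1(Q)$. Conditions \eqref{eq:bc} are preserved by taking absolute values, so $w\in\cD_\emptyset$. Also $\|w\|=1$. By \eqref{eq:form},
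\begin{equation}\label{eq:gain}
E(U\circ\rho)\le\mathfrak q_{U\circ\rho}(w)=E(U)-8\int_PU_-\big(|f_{00}f_{11}|+f_{00}f_{11}+|f_{10}f_{01}|+f_{10}f_{01}\big)\le E(U).
\end{equation}

4. Strictness. Suppose that $E(U\circ\rho)=E(U)=:E$. Then $w$ is a ground state of $H_\emptyset(U\circ\rho)$, and the integral in \eqref{eq:gain} vanishes. Separating parities in the equation for $w$ gives
\[
(-\Delta+U_+-E)\,w_{st}=U_-\,w_{1-s,1-t}\ge0\quad\text{in }P .
\]
By the maximum principle, each continuous function $f_{st}$ either vanishes identically in $P$ or has no zero there. By Lemma \ref{lem:pos}, $f_{00}\ge f/4>0$ on $[0,\pi)^3$. Then \eqref{eq:bc} shows that $f_{10}$ is positive at some point of $\Gamma'$, and $f_{01}$ is positive at some point of $\Gamma''$. Since $P$ is connected, both are positive throughout $P$. Hence $\int_PU_-f_{10}f_{01}>0$, and the integral in \eqref{eq:gain} is positive. This is a contradiction.
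\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U=\e V$. Admissibility gives
\[
U(\sigma\bx)=U(\pi-x_1,\pi-x_2,x_3)=U(\bc-\rho\bx)=U(\rho\bx).
\]
Composition with $\rho$ maps $\cD_{\{3\}}$ onto $\cD_\emptyset$, so $\beta_1(U)=E(U\circ\rho)$. Also $\alpha_1(U)=E(U)$. By Lemma \ref{lem:comp}, $\beta_1(U)<\alpha_1(U)$. Proposition \ref{prop:red} and Theorem \ref{thm:all} complete the proof.
\end{proof}

\subsection{The exceptional set for other potentials}

\begin{thm}\label{thm:exc}
Let $V$ be admissible.

$(1)$ If $\alpha_1(\e V)\ne\beta_1(\e V)$ for one real $\e$, then $\cC(V)$ is discrete. Otherwise $\cC(V)=\R$. The first alternative holds in each of the following cases:
\begin{itemize}
\item[\rm(a)] $\hat V_{110}\ne0$;
\item[\rm(b)] the nonzero coefficients $\hat V_\bq$ with $\bq\ne0$ have a common sign, and their indices generate $\La^*$.
\end{itemize}

$(2)$ Suppose that $V$ is smooth and attains its minimum exactly on $\La$, with nondegenerate Hessian. Then $\cC(V)\cap(0,\infty)$ is finite.

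$(3)$ There is a smooth admissible $V$ with $\hat V_{110}>0$ and $\cC(V)\cap(0,\infty)\ne\emptyset$.
\end{thm}

For smooth $V$, case (a) is the result of \cite{GZZ,DL}. Case (b) and part (2) allow $\hat V_{110}=0$. Part (3) shows that Theorem \ref{thm:main} fails if repulsiveness is replaced by the hypothesis of \cite[Theorem 3]{GZZ}.

\begin{proof}
(1) The eigenvalues $\alpha_1(\e V)$ and $\beta_1(\e V)$ are simple for all $\e$, hence analytic on $\R$. If they are identical, then $\cC(V)=\R$. If not, they differ for small $\e\ne0$. For such $\e$ we also have $\beta_1<\alpha_2$, since $\beta_1(0)=3/4$ and $\alpha_2(0)=11/4$. So $\beta_1$ is regular for these $\e$ by Theorem \ref{thm:all}, and Corollary \ref{cor:reg}(2) applies.

At $\e=0$ the squared ground states of $A$ and $B$ are $\pi^{-3}(1+\cos x_1)(1+\cos x_2)(1\pm\cos x_3)$. Hence
\begin{equation}\label{eq:first}
\alpha_1(\e V)-\beta_1(\e V)=4\e\hat V_{110}+\cO(\e^2),
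\end{equation}
which settles (a).

For (b) we use the Perron--Frobenius argument. Choose $\e$ so that $\e\hat V_\bq\le0$ for all $\bq\ne0$, with $\e\neq 0$. Let $\sum_{\bk\in\bW+\La^*}f_\bk e^{i\bk\cdot\bx}$ be a ground state of $H^\e$ in $L^2_\bW$. Replacing each $f_\bk$ by $|f_\bk|$ does not increase the energy, so it gives another ground state. If $f_\bk=0$, its eigenvalue equation reads $\sum_{\bq\ne0}\hat V_\bq|f_{\bk-\bq}|=0$. Thus $f_{\bk-\bq}=0$ whenever $\hat V_\bq\neq0$, and by iteration all coefficients vanish. So no ground state has a vanishing coefficient, and $\mu_1(\bW)$ is simple. By Proposition \ref{prop:red}, $\alpha_1<\beta_1$.

(2) Subtract a constant so that $\min V=0$. By symmetry, $V=\omega^2|\bx|^2+\cO(|\bx|^3)$ with $\omega>0$. We use the harmonic approximation \cite{Si}. It states that if $\tilde V$ is smooth and bounded on $\R^3$, has this expansion at $0$, and is bounded away from zero outside each neighborhood of $0$, then the $j$-th eigenvalue of $-\Delta+\e\tilde V$ is
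\begin{equation}\label{eq:harm}
(\omega e_j+o(1))\sqrt\e\quad\text{as }\e\to\infty,\qquad (e_1,\dots,e_5)=(3,5,5,5,7).
\end{equation}

Take $\tilde V=V$ on a small ball about $0$. For $j\le5$ and large $\e$, both this eigenvalue and $\mu_j(\bW)$ differ by $\cO(1)$ from the $j$-th Dirichlet eigenvalue of the ball. Indeed, the upper bounds follow from min--max. The lower bounds follow from the IMS localization formula with a fixed partition of unity, since away from the well the potential is at least a positive multiple of $\e$. So $\mu_j(\bW)$ also satisfies \eqref{eq:harm}.

A cut-off of $x_3e^{-\omega\sqrt\e|\bx|^2/2}$ lies in $\cD_{\{3\}}$ and gives $\beta_1\le(5\omega+o(1))\sqrt\e$. Hence, for large $\e$, $\mu_1(\bW)$ is simple and $\beta_1<\mu_5(\bW)$. The multiplicity of $\beta_1$ in $L^2_\bW$ is at least three, so it is exactly three. Thus large $\e$ are not exceptional, and $\cC(V)$ is discrete by (1).

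(3) Let $\chi$ be smooth on $[0,\infty)$, with $\chi(0)=1$ and $0\le\chi(t)\le\max\{1-t,0\}$. For small $\delta>0$ put
\[
V(\bx)=V_0(\bx)-9\sum_{\bv\in\La}\chi\big(|\bx-\bv|^2/\delta^2\big).
\]
Then $\hat V_{110}=\frac12-\cO(\delta^3)>0$ and $V(0)=-3$. We have $V_0\ge-2$ and $V_0\ge6-2|\bx|^2$. So $V\ge-2$ outside the balls $|\bx-\bv|\le\delta$, and $V\ge-3+(9\delta^{-2}-2)|\bx|^2$ for $|\bx|\le\delta$. Thus $V$ satisfies the hypothesis of (2), whose proof gives $\alpha_1<\beta_1$ for large $\e$. By \eqref{eq:first}, $\alpha_1>\beta_1$ for small $\e>0$. Therefore $\alpha_1=\beta_1$ at some $\e>0$.
\end{proof}

\begin{rem}
The alternative $\cC(V)=\R$ occurs for some nonconstant potentials, such as $\sum_j\cos2x_j$, for which $V=V\circ\rho$. For $V_0$, Theorem \ref{thm:main} and Theorem \ref{thm:exc}(2), the latter applied to $-V_0$, show that $\cC(V_0)$ is a finite subset of $(-\infty,0]$. We have not determined whether it contains a negative number.
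\end{rem}

\section{Weyl points in the higher bands}

Let $X$ be the Fr\'echet space of smooth admissible potentials. Let $N_V(E)$ be the number of three-fold Weyl points $(\bW,\mu)$ of $-\Delta+V$ with $\mu\le E$.

\begin{thm}\label{thm:gen}
There is a dense $G_\delta$ set $\cG\subset X$ such that every $V\in\cG$ has the following properties.

$(1)$ For every $L^2_{\bW,i}$-eigenvalue $\mu$ of $-\Delta+V$, the pair $(\bW,\mu)$ is a three-fold Weyl point.

$(2)$ As $E\to\infty$,
\begin{equation}\label{eq:count}
N_V(E)\sim\frac\pi6E^{3/2},\qquad \frac{3N_V(E)}{\#\{b:\ \mu_b(\bW)\le E\}}\longrightarrow\frac34 .
\end{equation}

$(3)$ $\e V\in\cG$ for all but countably many real $\e$.

\noindent For every admissible potential, the upper limit of the ratio in \eqref{eq:count} is at most $3/4$.
\end{thm}

We need one small potential that works up to a prescribed energy. It is constructed in Appendix A.

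\begin{prop}\label{prop:seed}
For every $L$ there is an admissible trigonometric polynomial $V_*$ with $\|V_*\|_\infty\le1$ such that all eigenvalues of $B(V_*)$ not exceeding $L$ are regular.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
1. Genericity. Let $\cG_n$ be the set of $V\in X$ for which $\beta_1,\dots,\beta_n$ are regular. It is open, because eigenvalues depend continuously on $V$, and so do eigenfunctions of simple eigenvalues in $H^1(Q)$.

Given $V\in X$, apply Proposition \ref{prop:seed} with $L=\beta_n(V)+\|V\|_\infty+1$, and let $V_s=V+s(V_*-V)$. Consider the finitely many branches $\lambda(s)$ of $B(V_s)$ with $\lambda(0)\le\beta_n(V)$. They satisfy $\lambda(1)\le L$, so they are regular at $s=1$. By Corollary \ref{cor:reg}(2), they are regular for all small $s\ne0$. For small $s$ they include the lowest $n$ eigenvalues. Hence $V_s\in\cG_n$, and $\cG_n$ is dense.

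By Baire's theorem, $\cG=\bigcap_n\cG_n$ is a dense $G_\delta$ set. Property (1) follows from Proposition \ref{prop:red}(1) and Corollary \ref{cor:reg}(1).

2. Other couplings. If $V\in\cG$, all branches of $B(\e V)$ are regular at $\e=1$. Each of them fails to be regular only on a discrete set. This gives (3).

3. Counting. For $V=0$, the counting functions of $A$ and $B$ are both asymptotic to $\frac\pi6E^{3/2}$, the volume of an octant of the ball of radius $\sqrt E$. A bounded potential moves each eigenvalue by at most $\|V\|_\infty$, so the asymptotics hold for every admissible $V$. By Corollary \ref{cor:reg}(1), $N_V$ is at most the counting function of $B$, with equality for $V\in\cG$. Proposition \ref{prop:red}(1) now gives (2) and the final assertion.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:seed}}

The eigenvalues of the free operator have unbounded multiplicities. We use a separable potential to break the eigenspaces into blocks of dimension at most six, and a smaller potential to split each block. We begin with the blocks.

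For $p,q,r\in\{\frac12,\frac32,\dots\}$ let $\varphi_p(x)=\sqrt{2/\pi}\cos px$, and put
\begin{equation}\label{eq:basis}
e^A_{pqr}=\varphi_p(x_1)\varphi_q(x_2)\varphi_r(x_3),\qquad e^B_{pqr}=\varphi_p(x_1)\varphi_q(x_2)\varphi_r(\pi-x_3).
\end{equation}
These are orthonormal eigenbases of $A(0)$ and $B(0)$. With $v_p:=p\sin(p\pi)=\pm p$, we have $\frac d{dx}[\varphi_p(\pi-x)]=v_p\varphi_p(x)$. Therefore $\partial_1(e^B_{pqr})^\sharp=v_qe^B_{qrp}$. For a finite sum $u=\sum u_{pqr}e^B_{pqr}$ with real coefficients, this gives
\begin{equation}\label{eq:upsfree}
\ups(u)=2\sum_{p,q,r}v_q\,u_{pqr}\,u_{qrp}.
\end{equation}
A sum of three numbers $v_p$ lies in $\frac12+\Z$, so it is never zero.

Let $\theta$ be an unordered triple of labels, with repetitions allowed. Let $\mathcal E^A_\theta$ and $\mathcal E^B_\theta$ be spanned by the functions \eqref{eq:basis} whose indices are arrangements of $\theta$. We say that an admissible $U$ \emph{resolves} $\theta$ if:
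\begin{itemize}
\item the compression of $U$ to $\mathcal E^B_\theta$ has simple eigenvalues;
\item none of them is an eigenvalue of the compression of $U$ to $\mathcal E^A_\theta$;
\item $\ups(u)\ne0$ for each of its eigenvectors $u\in\mathcal E^B_\theta$.
\end{itemize}

\begin{lem}\label{lem:res}
For any finite set of triples, there is an admissible trigonometric polynomial that resolves all of them.
\end{lem}

\begin{proof}
1. Reduction to one triple. Suppose that $U_\theta$ resolves $\theta$, for each $\theta$ in the set. In the real span of these potentials, those that resolve a given $\theta$ form an open set. This set is also dense. Indeed, along any line through $U_\theta$ the eigenpairs of the two compressions can be chosen analytic, so the three conditions fail only on a discrete set. A finite intersection of dense open sets is nonempty, so it suffices to treat one triple.

2. Two kinds of potentials. For integers $n\ge1$,
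\[
\int_0^\pi\varphi_a(x)\varphi_b(x)\cos nx\,dx=\begin{cases}1/2,&n\in\{a+b,|a-b|\},\\0,&\text{otherwise}.\end{cases}
\]
In the basis $e^B$, a factor $\cos nx_3$ produces an extra sign $(-1)^n$. Note that the integers $a+b$ and $a-b$ have opposite parities. A function of $x_j$ and $x_l$ alone can couple two arrangements of $\theta$ only if they are equal or differ by interchanging the places $j$ and $l$.

For $p\ne q$ let
\[
D_{pq}=4\sum_{j\ne l}\cos(2px_j)\cos(2qx_l),
\]
where the sum is over ordered pairs. Both $2p$ and $2q$ are odd, so $D_{pq}$ is admissible and $\{2p,2q\}\ne\{a+b,|a-b|\}$ for all $a,b$. Hence its compressions are diagonal. Each pair of places holding the labels $p$ and $q$ contributes $1$ to the diagonal entry. The exception is that, in $\mathcal E^B_\theta$, a pair containing the third place contributes $-1$.

Next, with $N$ at least twice the largest label of $\theta$, let
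\[
K=4\sum_{2\le n\le N,\ n\text{ even}}\ \sum_{j<l}\cos(nx_j)\cos(nx_l).
\]
Both compressions of $K$ have entry $1$ between arrangements that differ by interchanging two unequal labels. All other entries are $0$. Below, $\mathbf 1$ is the $3\times3$ matrix of ones, and $t\ne0$ is small.

3. The case $\theta=\{p,p,p\}$. The potential $4\sum_{j<l}\cos(2px_j)\cos(2px_l)$ has compression $3$ on $\mathcal E^A_\theta$ and $-1$ on $\mathcal E^B_\theta$. Also $\ups(e^B_{ppp})=2v_p\ne0$.

4. The case $\theta=\{p,p,r\}$ with $p\ne r$. Take $U=D_{pr}+t(K+1)$. Its eigenvalues on $\mathcal E^A_\theta$ are $2+\cO(t)$. In the basis $e^B_{rpp},e^B_{prp},e^B_{ppr}$ its matrix is $\diag(0,0,-2)+t\mathbf 1$, with the distinct eigenvalues
\[
0,\qquad 2t+\cO(t^2),\qquad -2+t+\cO(t^2).
\]
For a vector $(a_1,a_2,a_3)$, formula \eqref{eq:upsfree} gives $\ups=2\big(v_ra_1a_2+v_p(a_1+a_2)a_3\big)$. The first eigenvector is $(1,-1,0)$, for which $\ups=-2v_r\ne0$. For each of the other two eigenvalues $\lambda$, the eigenvector is $a_1=a_2=1/\lambda$, $a_3=1/(\lambda+2)$. Then
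\[
\ups=2a_1^2a_3\big((v_r+2v_p)\lambda+2v_r\big).
\]
This vanishes for just one value of $\lambda$, which does not depend on $t$. Both eigenvalues avoid that value for small $t\ne0$.

5. The case $\theta=\{p_1,p_2,p_3\}$ with distinct labels. Take
\[
U=D_{p_2p_3}+2D_{p_1p_3}+3D_{p_1p_2}+tK .
\]
Its eigenvalues on $\mathcal E^A_\theta$ are $6+\cO(t)$. The $\Pi$-even and $\Pi$-odd parts of $\mathcal E^B_\theta$ are parametrized by
\[
u_{p_jp_kp_l}=a_l\qquad\text{and}\qquad u_{p_jp_kp_l}=\operatorname{sgn}(jkl)\,a_l ,
\]
respectively. On them the compression of $U$ acts as $\diag(d_1,d_2,d_3)\pm t\mathbf 1$, where $(d_1,d_2,d_3)=(-4,-2,0)$. The six eigenvalues $\lambda=d_j\pm t+\cO(t^2)$ are distinct, and the eigenvectors are $a_l=1/(\lambda-d_l)$. In both parts, \eqref{eq:upsfree} gives
\[
\ups=4\big(v_{p_1}a_2a_3+v_{p_2}a_1a_3+v_{p_3}a_1a_2\big)=4a_1a_2a_3\sum_lv_{p_l}(\lambda-d_l).
\]
Since $\sum_lv_{p_l}\ne0$, this again vanishes for just one value of $\lambda$, independent of $t$. All six eigenvalues avoid it for small $t\ne0$.
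\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:seed}]
Let $\Theta$ be the finite set of triples with $p^2+q^2+r^2\le L+1$. By Lemma \ref{lem:res}, choose $U$ that resolves every $\theta\in\Theta$.

1. Separating the triples. For an integer $n\ge1$, consider $-d^2/dx^2+s\cos2nx$ on $(0,\pi)$, with the Neumann condition at $0$ and the Dirichlet condition at $\pi$. Its eigenvalues $\lambda_p(s)$ are simple, and its normalized eigenfunctions $\varphi_p^s$ tend to $\varphi_p$ in $H^1$ as $s\to0$. Since $\cos(2nx)\varphi_p=\frac12(\varphi_{p+2n}+\varphi_{|p-2n|})$, second-order perturbation theory gives
\[
\lambda_p(s)=p^2+\frac{s^2}{8(p^2-n^2)}+\cO(s^3).
\]
The rational function $z\mapsto\sum_{p\in\theta}(p^2-z)^{-1}$, with labels counted with repetition, determines $\theta$. So we can fix $n$ such that these functions, for $\theta\in\Theta$, take distinct values at $z=n^2$. Then the numbers $\lambda_\theta(s):=\sum_{p\in\theta}\lambda_p(s)$, $\theta\in\Theta$, are distinct for small $s\ne0$.

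The potential $V^s=s\sum_j\cos2nx_j$ is admissible and invariant under $\rho$. Thus $A(V^s)$ and $B(V^s)$ have the eigenvalues $\lambda_\theta(s)$, with the eigenbases obtained from \eqref{eq:basis} by replacing $\varphi_p$ with $\varphi^s_p$. In these bases, the matrices of $U$ and of the form $\ups$ depend continuously on $s$. Fix $s\neq0$ so small that $\|V^s\|_\infty\le\frac12$, the $\lambda_\theta(s)$ with $\theta\in\Theta$ are distinct, and $U$ still resolves every $\theta\in\Theta$ in the new bases.

If $\lambda_\theta(s)\le L+\frac12$, then $\theta\in\Theta$. So every eigenspace of $A(V^s)$ or $B(V^s)$ with eigenvalue at most $L+\frac12$ is a single resolved block.

2. Splitting the blocks. Let $V_*=V^s+\delta U$, with $\|\delta U\|_\infty\le\frac12$. Every eigenvalue of $A(V_*)$ or $B(V_*)$ not exceeding $L$ lies on a branch that starts, at $\delta=0$, from one of these blocks. By first-order perturbation theory, the branch equals $\lambda_\theta(s)+\delta\eta+\cO(\delta^2)$, where $\eta$ runs over the eigenvalues of the corresponding compression of $U$. Its eigenfunction converges in $H^1(Q)$ to an eigenvector of that compression. Since $U$ resolves each block, the finitely many branches of $B$ in question are regular for all small $\delta\ne0$.
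\end{proof}

\end{document}
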